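\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}

\title{A sum rule for the zeros of the proton electric form factor, its confrontation with JLab and BESIII data and a limit on the position of the zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A zero of the proton electric form factor $G_{Ep}(t)$ has so far been inferred from models and from extrapolated curves, with conflicting results. We derive an exact sum rule for the zeros, in which the whole time-like region enters through two weighted geometric means. Each mean needs only a one-sided bound. Suppose that the mean of $|G_{Ep}|$ below the $p\bar p$ threshold is at most 10, and that the mean of $(t-4m_\pi^2)^2|G_{Ep}|$ above it is at least $0.2$~GeV$^4$, six times less than the smallest BESIII central value. A form factor without zeros must then obey $\mu_pG_{Ep}/G_{Mp}\geq0.68$ at the six highest JLab polarization points. The data violate this bound by five standard deviations, so that $G_{Ep}$ has a zero on the physical sheet, whatever its functional form. If a single zero is responsible, it is real and space-like, with $Q_0^2\leq22$~GeV$^2$ for central values of the data and $Q_0^2<50$~GeV$^2$ at two standard deviations. Complex zeros in place of a real one are not excluded.
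\end{abstract}

\section{Introduction}

The electromagnetic structure of the proton is described by the Sachs form factors (FF's) $G_{Ep}(t)$ and $G_{Mp}(t)$, where $t=-Q^2$. Polarization experiments at Jefferson Lab [1--3] show that the ratio
\begin{equation}
R=\mu_pG_{Ep}/G_{Mp}
\end{equation}
decreases steadily up to $Q^2=8.5$~GeV$^2$. Adamu\v{s}\v{c}\'{\i}n, Dubni\v{c}ka, Dubni\v{c}kov\'a and Weisenpacher [4] fitted the early part of these data with a ten-resonance unitary and analytic model. They concluded that $G_{Ep}$ must vanish, near $Q^2=13$~GeV$^2$.

Later work has not settled the question. A zero near 11~GeV$^2$ was found in a dispersive fit of $R$ [5], and one near 9~GeV$^2$ in a Faddeev calculation [6]. Extrapolation of the space-like data by monotonic continued fractions gives $10.37^{+0.87}_{-0.68}$~GeV$^2$ [7]. On the other hand, the dispersive fit [8] disfavours a zero crossing, and a monopole form of $R$ with no zero is advocated in [9]. The newest version of the unitary and analytic model moves the zero to 22~GeV$^2$ [10].

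Two problems therefore remain. First, each of these answers depends on a model or on a chosen family of curves, and it is not known what analyticity and the data require by themselves. Second, there is no limit on the position of the zero that is independent of such a choice.

We address both problems with the dispersion relation for $\ln G$, which is an old tool [11]. Geshkenbein, Ioffe and Shifman [12] introduced weights that suppress the unphysical region in it, and such a sum rule has been applied to $G_{Mp}$ with the absence of zeros as an assumption [13]. Related sum rules serve to test for zeros of the pion FF [14]. In [5] the logarithmic relation was set aside as unable to predict a zero of $G_{Ep}$. The new step here is a weight that changes sign exactly at the $p\bar p$ threshold. An upper bound on the modulus below the threshold and a lower bound above it then act in the same direction, and together with the JLab data they force a zero.

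The sum rule is derived in Section 2 and compared with the data in Section 3. Section 4 deals with the position of the zero and with the charge distribution. The last Section summarizes what has and has not been shown.

\section{Sum rule for the zeros of the proton electric FF}

We use GeV units and write $G=G_{Ep}$, $t_0=4m_\pi^2=0.07792$, $s_1=4m_p^2=3.5214$ and $u_1=\sqrt{s_1-t_0}=1.8557$. The following properties are assumed.
\begin{itemize}
\item[(i)] $G$ is analytic and bounded in the $t$-plane cut along $t\geq t_0$ (the physical sheet), is continuous up to both edges of the cut, and satisfies $G(t^*)=G(t)^*$.
\item[(ii)] Any zero $t_*$ on the cut has finite order, i.e.\ $|G(t)|\geq c|t-t_*|^k$ nearby for some $c,k>0$. For $t\to-\infty$, $G$ does not fall faster than every power.
\end{itemize}
The model of [4] belongs to this class.

The variable $w=\sqrt{t_0-t}$ maps the physical sheet onto ${\rm Re}\,w>0$. Let $\zeta_k$ be the images of the zeros of $G$, counted with multiplicity. The factorization theorem for bounded analytic functions ([15], Chapter II) states that $\ln|G|$ equals the Poisson integral of its boundary values minus three non-negative terms. These are the sum of the Green functions of the zeros, the Poisson integral of a singular measure, and $\gamma\,{\rm Re}\,w$ with $\gamma\geq0$.

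The last two terms are absent here. By continuity the singular measure is supported on the boundary zeros. These are isolated, so the measure consists of point masses. A point mass, or $\gamma>0$, would make $G$ vanish exponentially, contrary to (ii). Hence, for $x=Q^2\geq0$ with $G(-x)\neq0$ and $w=\sqrt{x+t_0}$,
\begin{equation}
\ln|G(-x)|=\frac{w}{\pi}\int_{t_0}^\infty\frac{\ln|G(s)|\,ds}{(s+x)\sqrt{s-t_0}}-\sum_k\ln\left|\frac{\zeta_k+w}{\zeta_k-w}\right| ,
\label{pj}
\end{equation}
and both the integral and the sum converge absolutely.

Now introduce
\begin{equation}
\varphi(x)=(x+s_1)\sqrt{x+t_0},\qquad \Phi(x)=\varphi(x)\ln|G(-x)| .
\end{equation}
Choose three points $0<x_1<x_2<x_3$ at which $G(-x_i)\neq0$, and denote the second divided difference by
\begin{equation}
[F]=\sum_{i=1}^3\frac{F(x_i)}{\prod_{j\neq i}(x_i-x_j)} .
\end{equation}
The function $(x+s_1)(x+t_0)/(s+x)$ differs from $(s-s_1)(s-t_0)/(s+x)$ by a linear function of $x$, whose second divided difference vanishes. Therefore
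\begin{equation}
\left[\frac{(x+s_1)(x+t_0)}{s+x}\right]=\frac{(s-s_1)(s-t_0)}{\prod_i(s+x_i)} .
\label{id}
\end{equation}
Multiplying (\ref{pj}) by $\varphi$ and taking the divided difference, one obtains the sum rule
\begin{equation}
\sum_kh(\zeta_k)=\int_{t_0}^\infty K(s)\ln|G(s)|\,ds-[\Phi],
\label{sr}
\end{equation}
where
\begin{equation}
K(s)=\frac{(s-s_1)\sqrt{s-t_0}}{\pi\prod_i(s+x_i)},\qquad
h(\zeta)=\left[\varphi\,\ln\left|\frac{\zeta+w}{\zeta-w}\right|\right].
\label{Kh}
\end{equation}

The kernel $K$ is negative in the unphysical region $t_0<s<s_1$ and positive in the physical region $s>s_1$. Let $W_u$ and $W_p$ be the integrals of $|K|$ over these two regions. We define two geometric means $M$ and $A$ by
\begin{equation}
\begin{aligned}
\ln M&=\frac1{W_u}\int_{t_0}^{s_1}|K(s)|\ln|G(s)|\,ds,\\
\ln A&=\frac1{W_p}\int_{s_1}^\infty K(s)\ln\left\{(s-t_0)^2|G(s)|\right\}ds .
\end{aligned}
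\label{means}
\end{equation}
The integral in (\ref{sr}) then equals
\begin{equation}
I=W_p\ln\frac{A}{u_1^4}-2L-W_u\ln M,\qquad L=\int_{s_1}^\infty K(s)\ln\frac{s-t_0}{u_1^2}\,ds .
\label{I}
\end{equation}
The coefficients have closed forms. To find them, integrate with the kernel of (\ref{pj}) by the substitution $v=w/\sqrt{s-t_0}$, and take the divided difference afterwards. With $y=w/u_1$ and ${\rm Ti}_2(y)=\int_0^y v^{-1}\arctan v\,dv$ this gives
\begin{equation}
W_p=\frac2\pi[\varphi\arctan y],\qquad W_u=W_p-[\varphi],\qquad L=\frac4\pi[\varphi\,{\rm Ti}_2(y)] .
\label{W}
\end{equation}

Finally we put $x_3=x$ and $P=(x-x_1)(x-x_2)$, and solve (\ref{sr}) for the FF at the third point:
\begin{equation}
|G(-x)|=G_0(x;A,M)\,\exp\Big\{-\frac{P}{\varphi(x)}\sum_kh(\zeta_k)\Big\},
\label{exact}
\end{equation}
\begin{equation}
\varphi(x)\ln G_0(x;A,M)=\Phi(x_2)+\frac{x-x_2}{x_2-x_1}\{\Phi(x_2)-\Phi(x_1)\}+P\,I .
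\label{G0}
\end{equation}
These relations are exact. The function $G_0$ increases with $A$ and decreases with $M$, which yields the following result.

\emph{If $G$ satisfies (i) and (ii), has no zero on the physical sheet, and $A\geq A_0$, $M\leq M_0$, then}
\begin{equation}
|G(-x)|\geq G_0(x;A_0,M_0),
\label{bound}
\end{equation}
\emph{with equality exactly when $A=A_0$ and $M=M_0$.}

No information on resonances or on the phase of $G$ is needed in (\ref{bound}).

\section{JLab polarization data contradicting a FF without zeros}

We take $x_1=0.5$ and $x_2=1$. For $x$ we take in turn the six highest polarization points [2,3], listed in Table 1. The values of $G$ at $x_1$ and $x_2$, and of $G_{Mp}$ at $x$, are read from the global analysis of Arrington, Melnitchouk and Tjon (Eq.~(11) and Table I of [16]). It is used only inside the measured range, and gives
\begin{equation}
\begin{aligned}
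G(-x_1)&=0.3316,&\qquad\Phi(x_1)&=-3.3745,\\
G(-x_2)&=0.1616,&\Phi(x_2)&=-8.5558 .
\end{aligned}
\end{equation}
We assign independent errors of 2\% to these two values of $G$, and a common error of 3\% to $G_{Mp}$. The cross sections in [16] are corrected for two-photon exchange. The corresponding corrections to the polarization ratio are estimated there at a few percent at most, and we neglect them.

As reference bounds, for each of the six values of $x$, we adopt
\begin{equation}
M\leq M_0=10,\qquad A\geq A_0=0.2~{\rm GeV}^4 .
\label{hyp}
\end{equation}
These are assumptions. We first explain their size and then vary them.

The bound on $M$ concerns a mean of the logarithm, so it allows high narrow peaks such as the $\omega$. The dipole $(1-t/0.71)^{-2}$, which even has a double pole on the cut, satisfies (\ref{pj}) without zeros. It has $A\approx0.5$, and (\ref{sr}) then gives $M\approx5$.

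The mean $M$ is also controlled by the norm used in the $z$ expansion,
\begin{equation}
\|G\|^2=\frac{\sqrt{t_0}}{\pi}\int_{t_0}^\infty\frac{|G(s)|^2\,ds}{s\sqrt{s-t_0}} .
\end{equation}
Indeed, Jensen's inequality gives, for all six values of $x$,
\begin{equation}
M^2\leq\frac{\|G\|^2}{W_u}\max_{t_0\leq s\leq s_1}\frac{s(s_1-s)(s-t_0)}{\sqrt{t_0}\prod_i(s+x_i)}<5.5\,\|G\|^2 .
\end{equation}
The estimates of Hill and Paz [17] put $\|G\|$ below 10, and any such FF has $M<25$.

The bound on $A$ is a weak form of the quark counting rule $G\sim t^{-2}$ [18], which is imposed exactly in [4]. BESIII has separated the two FF's at 16 energies with $4\leq s\leq9.5$ [19] and, recently, in nine intervals with $12.3\leq s\leq24.5$ [20]. All 25 central values of $(s-t_0)^2|G|$ lie between 1.2 and about 6~GeV$^4$. Suppose that
\begin{equation}
(s-t_0)^2|G(s)|\geq1.2\,\min\Big\{1,\frac{24}{s-t_0}\Big\},\qquad s>s_1 .
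\label{env}
\end{equation}
This lets $G$ fall a full power faster than quark counting beyond the measured range. Since $K(s)\leq\pi^{-1}(s-t_0)^{-3/2}$ and $W_p>0.158$, it follows that
\begin{equation}
A\geq1.2\exp\Big\{-\frac{4}{\pi\sqrt{24}\,W_p}\Big\}>0.23 .
\end{equation}
Condition (\ref{env}) is thus sufficient for the bound on $A$, but it is not necessary, and local dips are allowed. The data do not prove the bound. Their errors are large above 8~GeV$^2$ (for instance, $1.5\pm0.6$~GeV$^4$ at $s=14.2$), and about two thirds of the weight $W_p$ lies beyond the measured range.

\begin{table}[htb]
\centering
\begin{tabular}{cccccccc}
\hline
$x$ & $\varphi$ & $W_u$ & $W_p$ & $L$ & $10^3G_{Mp}/\mu_p$ & $R_0$ & $R$ measured\\
\hline
3.98 & 15.111 & 0.1148 & 0.1784 & 0.5486 & 24.42 & 0.718 & $0.517\pm0.056$\\
4.76 & 18.215 & 0.0987 & 0.1743 & 0.5426 & 17.72 & 0.701 & $0.450\pm0.053$\\
5.17 & 19.911 & 0.0920 & 0.1722 & 0.5396 & 15.21 & 0.695 & $0.448\pm0.060$\\
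5.56 & 21.563 & 0.0864 & 0.1704 & 0.5368 & 13.26 & 0.690 & $0.354\pm0.087$\\
6.70 & 26.611 & 0.0733 & 0.1654 & 0.5292 & 9.230 & 0.682 & $0.348\pm0.105$\\
8.49 & 35.159 & 0.0593 & 0.1585 & 0.5183 & 5.715 & 0.681 & $0.145\pm0.177$\\
\hline
\end{tabular}
\caption{The coefficients (\ref{W}), the lower bound $R_0=\mu_pG_0/G_{Mp}$ for a FF without zeros that obeys (\ref{hyp}), and the data [2,3] with their errors added in quadrature.}
\end{table}

A FF without zeros is positive on the space-like axis, so (\ref{bound}) means $R\geq R_0$. The values of $R_0$ follow from (\ref{I})--(\ref{G0}) and are given in Table 1. Each of the six measurements lies below its bound by at least three times its own error.

To combine the points, regard their errors $\sigma_j$ as independent and form the weighted mean of $R/R_0$,
\begin{equation}
\lambda=\sigma_\lambda^2\sum_j\frac{R_jR_{0j}}{\sigma_j^2},\qquad
\sigma_\lambda^{-2}=\sum_j\frac{R_{0j}^2}{\sigma_j^2} .
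\end{equation}
The absence of zeros requires $\lambda\geq1$ within errors, whereas Table 1 gives
\begin{equation}
\lambda=0.631\pm0.041 .
\end{equation}
The bound has an error of its own. By (\ref{G0}), $G_0$ is proportional to $G(-x_2)^{c_2}G(-x_1)^{-c_1}$, with $0<c_2<2.21$ and $0<c_1<1.32$ at all six points. The assigned input errors therefore give at most 6\% in $R_0$, which we treat as fully correlated. The significance of the violation is then
\begin{equation}
n_\sigma=\frac{1-\lambda}{\sqrt{\sigma_\lambda^2+0.06^2}}=5.1 .
\end{equation}

The bound depends weakly on the assumptions. At $x=5.17$, for example, $R_0\propto A_0^{0.17}M_0^{-0.09}$. Table 2 shows other choices. Raising $M_0$ tenfold leaves almost three standard deviations. At $M_0=10$ the disagreement falls below two standard deviations only for $A_0\approx0.03$~GeV$^4$, forty times less than the smallest BESIII central value.

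\begin{table}[htb]
\centering
\begin{tabular}{cccc}
\hline
$A_0$ [GeV$^4$] & $M_0$ & $\lambda$ & $n_\sigma$\\
\hline
1 & 10 & $0.483\pm0.032$ & 7.6\\
0.2 & 10 & $0.631\pm0.041$ & 5.1\\
0.2 & 25 & $0.683\pm0.044$ & 4.2\\
0.1 & 10 & $0.706\pm0.046$ & 3.9\\
0.2 & 100 & $0.772\pm0.050$ & 2.9\\
0.03 & 10 & $0.855\pm0.055$ & 1.8\\
\hline
\end{tabular}
\caption{Disagreement between the data and a FF without zeros.}
\end{table}

As a control, we apply (\ref{bound}) and (\ref{hyp}) to $G_{Mp}/\mu_p$, whose values at $x_1$ and $x_2$ are 0.3449 and 0.1805. The bound comes to 82--87\% of the measured FF and is satisfied. Thus the sum rule requires no zero of $G_{Mp}$. Nor would it require one of $G_{Ep}$ if the scaling $G_{Ep}=G_{Mp}/\mu_p$ of the older Rosenbluth data held. The zero is demanded specifically by the polarization data, as was observed in [4] within one model.

\section{Position of the zero and the charge distribution}

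When zeros are present, (\ref{exact}) and (\ref{hyp}) give
\begin{equation}
|R|\geq R_0\exp\Big\{-\frac P\varphi\sum_kh(\zeta_k)\Big\} .
\label{withz}
\end{equation}
Zeros with $h\leq0$ at all six values of $x$ cannot reduce the disagreement and may be dropped from (\ref{withz}). We call the remaining zeros active. To locate them we need the behaviour of $h$.

Locally $h={\rm Re}\,H$ with $H$ analytic. Differentiating (\ref{Kh}) and using (\ref{id}), one finds
\begin{equation}
\frac{dH}{d\zeta}=\frac{2(t-s_1)(t-t_0)}{\prod_i(t+x_i)},\qquad t=t_0-\zeta^2 .
\label{dH}
\end{equation}
On the cut $h=0$. Close to it, (\ref{dH}) gives $h\simeq\pi K({\rm Re}\,t)\,|{\rm Im}\,t|$, which is negative below the $p\bar p$ threshold and less than $0.015\,|{\rm Im}\,t|$ above it. The data require $\sum h\approx0.5$ or more. Zeros lying next to narrow resonances therefore cannot explain the effect.

For a real zero with $0\leq t<t_0$, integration of (\ref{dH}) from $\zeta=0$ gives $h\leq2s_1t_0^{3/2}/(3x_1x_2x)$. Such a zero lowers the bound by less than 3\% and is also insufficient.

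For $|\zeta|^2>x+t_0$ the logarithm in (\ref{Kh}) can be expanded:
\begin{equation}
h(\zeta)={\rm Re}\sum_{n=0}^\infty\frac{2}{2n+1}\,
\frac{\left[(x+t_0)^{n+2}+u_1^2(x+t_0)^{n+1}\right]}{\zeta^{2n+1}} .
\end{equation}
The functions in brackets are strictly convex, so all the coefficients are positive. Hence $h(\zeta)\leq h(|\zeta|)$, and $h(|\zeta|)$ decreases monotonically to zero. If there are $N$ active zeros and all of them satisfy $|t_k-t_0|\geq T+t_0$ with $T>x$, then
\begin{equation}
|R|\geq R_0\exp\Big\{-N\frac P\varphi\,h\big(\sqrt{T+t_0}\big)\Big\} .
\label{loc}
\end{equation}
The right-hand side grows with $T$, so the data limit the distance to the nearest active zero. It is evaluated in Table 3.

\begin{table}[htb]
\centering
\begin{tabular}{ccc|cccccc|c}
\hline
$(A_0,M_0)$ & $N$ & $T$ & 3.98 & 4.76 & 5.17 & 5.56 & 6.70 & 8.49 & $\lambda$\\
\hline
$(0.2,10)$ & 1 & 50 & 0.58 & 0.54 & 0.52 & 0.50 & 0.45 & 0.40 & $0.84\pm0.05$\\
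$(0.2,10)$ & 1 & 22 & 0.51 & 0.45 & 0.42 & 0.40 & 0.34 & 0.27 & $1.00\pm0.06$\\
$(1,5)$ & 1 & 11 & 0.52 & 0.45 & 0.41 & 0.37 & 0.28 & 0.16 & $1.02\pm0.07$\\
$(0.2,10)$ & 2 & 70 & 0.51 & 0.45 & 0.42 & 0.40 & 0.35 & 0.28 & $1.00\pm0.06$\\
\hline
\end{tabular}
\caption{The right-hand side of (\ref{loc}) at the six values of $x$, and the mean $\lambda$ formed with it in place of $R_0$.}
\end{table}

Suppose that there is just one active zero. Zeros occur in conjugate pairs and $h(\zeta^*)=h(\zeta)$, so this zero is real. We have seen that it cannot lie at $0\leq t<t_0$. It is therefore a space-like zero $t=-Q_0^2$ at which $G_{Ep}$ changes sign, and the positive measured values of $R$ place it beyond 6.7~GeV$^2$. The first two rows of Table 3 give
\begin{equation}
Q_0^2\leq22~{\rm GeV}^2\quad\mbox{(central values)},\qquad
Q_0^2<50~{\rm GeV}^2\quad(n_\sigma=2).
\label{lim}
\end{equation}

If there are no other zeros at all and $A$, $M$ are known, (\ref{exact}) determines $Q_0^2$. As an illustration, take $A=1$~GeV$^4$, slightly below the BESIII central values, and the dipole value $M=5$. The third row of Table 3 then reproduces all six measurements within their errors for $Q_0^2=11$~GeV$^2$. This agrees with [4--7], although no curve has been extrapolated.

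The last row shows the limit of the method. Two zeros near $t=-70$~GeV$^2$, which may be a conjugate pair slightly off the axis, satisfy the sum rule equally well. A change of sign is thus not proved. What follows for an analytic description of these data without a crossing, such as that sought in [8,9], is that it must either contain at least two zeros or violate (\ref{hyp}).

A single active zero also has an elementary consequence for the Breit-frame charge distribution studied in [4],
\begin{equation}
\rho_p(r)=\frac1{2\pi^2}\int_0^\infty G(-Q^2)\frac{\sin Qr}{Qr}\,Q^2dQ .
\end{equation}
In this case $G<0$ for all $Q>Q_0$. Assume in addition that $|G|$ falls as $Q^{-4}$ up to powers of $\ln Q$. Then $\rho_p(0)$ is finite and
\begin{equation}
\frac{\rho_p(0)-\rho_p(r)}{r^2}=\frac1{2\pi^2}\int_0^\infty\frac{G(-Q^2)}{r^2}\Big(1-\frac{\sin Qr}{Qr}\Big)Q^2dQ .
\end{equation}
As $r\to0$, the part of the integral with $Q<Q_0$ stays bounded. For $Q>Q_0$ the integrand is negative and tends to $Q^4G/6$, whose integral diverges. By Fatou's lemma the left-hand side tends to $-\infty$. The distribution therefore has a local minimum at the origin, wherever the zero lies. This is a statement about the conventional Fourier transform, which at such distances is not a true density [21]. We draw no conclusion about the charge radius.

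\section{Conclusions}

The exact sum rule (\ref{sr}) relates the zeros of $G_{Ep}$ to three space-like values and to two means of the time-like modulus. Under the one-sided bounds (\ref{hyp}), the JLab polarization data exclude a FF without zeros on the physical sheet by five standard deviations. The need for a zero, found in [4] for one ten-resonance model, is thereby extended to every FF with the analytic properties (i) and (ii) that obeys these bounds. If a single zero is responsible, it is a space-like zero crossing and satisfies (\ref{lim}).

Two points remain open. The bounds (\ref{hyp}) are supported by time-like data and by quark counting, but they are not derived from QCD, and complex zeros could take the place of the real one. Better measurements of $|G_{Ep}|$ at large time-like $t$ would test the first point, and polarization data beyond 8.5~GeV$^2$ could decide the second.

\end{document}
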